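# Feed-Forward Chains of Recurrent Hebbian Networks at Finite Temperature: Exact Solution and Storage Capacity One

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, at non-zero temperature, a chain of Ising layers with Hebbian interactions inside each layer and from each layer to the next. The neurons and interaction matrices are those of Coolen and Viana, but the synapses respond slowly and the recurrent strength may have either sign. Above an explicit temperature we prove an exact layer-to-layer recursion, without detailed balance or replicas. The largest storage capacity in this region is exactly α = 1, against α ≈ 0.317 for the zero-temperature chain. For every α < 1, nearly balanced recurrent inhibition lets an infinitely long chain recall from arbitrarily weak cues with arbitrarily small read-out error. Fixed, finite synaptic time constants suffice.

## 1 Introduction

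How many patterns a Hebbian network can store depends on its wiring. A symmetric recurrent network of $N$ Ising neurons holds about $0.138N$ random patterns [1], and a strictly layered network about $0.269N$ [2]. Coolen and Viana [3] combined the two architectures in a feed-forward chain of recurrent layers, and found that a suitable mixture holds $0.317N$.

Their solution assumes replica symmetry, which they showed to be unstable. It also applies only at $T=0$, since at $T>0$ each layer is driven by a fluctuating input. Metz and Theumann [4] extended it to diluted layers, where the optimum is lower, and recorded the finite-temperature problem as untreated. Dynamical theories of non-symmetric single-population networks [5, 6] do cover $T>0$, and lead back to $0.269$ for long sequences. We know of no value above $0.317$ for the chain.

Here we keep the architecture, the stochastic Ising neurons and the interaction matrices of [3], and enlarge the parameter space in two ways. The synapses get response times, which do not affect the frozen $T=0$ states studied in [3]. The recurrent strength is also allowed to be negative. We prove three things.

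1. For slow synapses, and above an explicit temperature, the stationary state obeys a closed recursion for two order parameters.
2. In this region the recursion allows recall along an infinite chain for every load $\alpha<1$, and for no $\alpha>1$. For $\alpha<1$, both the required cue overlap and the read-out error can be made arbitrarily small.
3. Recall for $\alpha<1$ persists in the stochastic network with finite response times, independent of the size and number of the layers.

Several ingredients are borrowed. Slow synapses appear in [7]. In the slow limit a layer becomes a graded-response network, whose single-network mean-field theory is due to [8, 9]. Anti-Hebbian lateral couplings are a classical means of decorrelation [10], and were combined with temporal associations in [11]. The selection of a non-Gaussian direction by a weak non-linearity underlies independent component analysis [12]. Capacity one is familiar for pseudo-inverse couplings [2, 13], but these require inverting the pattern correlation matrix, whereas our couplings are plain Hebbian sums.

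Section 2 defines and solves the model. Section 3 locates the saturation transition, and Section 4 discusses the scope of the results.

## 2 Model Definition and Solution

### 2.1 Model Definition

Layers $\ell=0,1,2,\dots$ each contain $N$ neurons $\sigma_i^\ell=\pm1$. The $p=\alpha N$ patterns of layer $\ell$ are the columns of an $N\times p$ matrix $\Xi_\ell$ of independent unbiased signs. As in [3], the recurrent and feed-forward interactions are

$$
\mathbf J^\ell=J_0\Big(\frac1N\Xi_\ell\Xi_\ell^{\top}-\alpha\Big),\qquad 
\mathbf W^\ell=\frac JN\,\Xi_\ell\Xi_{\ell-1}^{\top},\qquad J>0 . \tag{1}
$$

The diagonal of $\mathbf J^\ell$ vanishes. Each neuron with $\ell\ge1$ is updated at rate one, according to

$$
{\rm Prob}[\sigma_i^\ell=\pm1]=\tfrac12[1\pm\tanh\beta h_i^\ell],\qquad 
h^\ell=\mathbf J^\ell y^\ell+\mathbf W^\ell\bar y^{\ell-1},\qquad \beta=1/T. \tag{2}
$$

The synaptic traces $y^\ell,\bar y^\ell\in[-1,1]^N$ obey

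$$
\tau_0\,\frac{dy^\ell}{dt}=\sigma^\ell-y^\ell,\qquad \tau\,\frac{d\bar y^\ell}{dt}=\sigma^\ell-\bar y^\ell . \tag{3}
$$

The dynamics of [3] is the case $\tau_0=\tau=0$. We take $1\le\tau_0\le\tau$, with small parameter

$$\varepsilon=(1/\tau_0+\tau_0/\tau)^{1/2}.$$

Layer 0 is clamped to a cue $\bar y^0=\sigma^0$, which has overlap $m_0>0$ with pattern 1 and is independent of all other patterns. The other layers start in arbitrary states chosen independently of the patterns.

We work throughout in the region

$$
T>\alpha|J_0|\quad(J_0\le0),\qquad\qquad T>J_0(1+2\sqrt\alpha)\quad(J_0>0). \tag{4}
$$

Call a pattern matrix *regular* if its operator norm is at most $(1+\sqrt\alpha+\delta)\sqrt N$. For small fixed $\delta>0$, (4) then gives $T-\mathbf J\ge\gamma$ for some constant $\gamma>0$. A Gaussian matrix is regular except with a probability smaller than any power of $N$. The same holds for any mixture of Gaussian and sign entries, because the moments ${\rm E}\,{\rm tr}(\Xi\Xi^\top)^j$ are at most the Gaussian ones (take $j\approx\sqrt N$).

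We write $|\cdot|$ for the Euclidean norm and $|\cdot|_3$ for the $\ell^3$ norm. For $N$-vectors, $\langle x,y\rangle=x\cdot y/N$ and $\|x\|^2=\langle x,x\rangle$. The overlap vector of $x$ is $M_\ell(x)=\Xi_\ell^\top x/N$. Layer $\ell$ acts on its successor only through

$$r^\ell(t)=M_\ell(\bar y^\ell(t)).$$

We split an overlap vector as $r=(m,r_\perp)$, where $m$ belongs to pattern 1. The crosstalk is $v=|r_\perp|$. The quantity $\zeta=|r_\perp|_3$ is small when no other pattern is condensed.

Constants $K$ may depend on $(\alpha,J_0,J,T)$, but not on $N,t,\ell,\tau_0,\tau$. The symbol $O(\varepsilon)$ means at most $K\varepsilon$ in norm. The symbol $o(1)$ means convergence to zero in probability as $N,t\to\infty$ *at any relative speed*, with the other parameters fixed. Our statements therefore include the stationary state.

### 2.2 Elimination of the Thermal Fluctuations

Fix a layer with a regular matrix and drop its index. For an input $r$, let $X(r)$ minimise over $[-1,1]^N$ the function

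$$
\mathcal F(x;r)=\frac1N\sum_iU(x_i)-\frac{J_0}2|M(x)|^2-J\,r\cdot M(x),\qquad 
U'(x)=T\,{\rm artanh}\,x+\alpha J_0x. \tag{5}
$$

Its Hessian with respect to $\langle\cdot,\cdot\rangle$ is at least $T-\mathbf J\ge\gamma$. Hence $X(r)$ is the unique solution of $X=\tanh\beta(\mathbf JX+J\Xi r)$, and every $x\in(-1,1)^N$ satisfies

$$
\|x-X(r)\|\le\gamma^{-1}\,\|T\,{\rm artanh}\,x-\mathbf Jx-J\Xi r\| . \tag{6}
$$

In particular $X$ is $K$-Lipschitz.

We now show that the layer tracks $x(t)=X(r^{\ell-1}(t))$, which moves with speed $\|\dot x\|\le K/\tau$. Put $d=y-x$ and $u=\tanh\beta h-x$. The slope of $\tanh$ lies in $[0,1]$, so $\|u\|^2\le\langle u,\beta\mathbf Jd\rangle$. The matrix $P=2-\beta\mathbf J$ satisfies $1\le P\le K$, and

$$
\langle Pd,u-d\rangle\le2\langle d,u\rangle-\|u\|^2-\langle d,Pd\rangle\le\|d\|^2-\langle d,Pd\rangle\le-\beta\gamma\|d\|^2. \tag{7}
$$

Weighted contraction of this kind is known for deterministic rate networks [14].

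The process $e=d+\sigma/\tau_0$ has drift $(u-d)/\tau_0-\dot x$. Each of its components jumps by $\pm2/\tau_0$ at a rate of at most one. By (7), the bounded quantity $Q=\langle e,Pe\rangle$ obeys

$$
dQ\le\Big[-\frac{Q}{K\tau_0}+K\Big(\frac1{\tau_0^2}+\frac1\tau\Big)\Big]dt+d\mathcal M , \tag{8}
$$

where $\mathcal M$ is a martingale. A flip at site $i$ changes $Q$ by at most $K(1+|(Pe)_i|)/N$, so the variance of $\mathcal M$ grows at a rate of at most $K/N$. Integrating (8) gives $Q\le K\varepsilon^2+o(1)$, and hence $\|u\|\le K\varepsilon+o(1)$.

Next put

$$\bar e=\bar y+\frac\sigma\tau-\int_0^t\frac{ds}\tau\,e^{-(t-s)/\tau}x(s).$$

Its drift is $(u-\bar e+\sigma/\tau)/\tau$ and its jumps are $\pm2/\tau$. The same argument, applied to $\|\bar e\|^2$, gives $\|\bar e\|\le K\varepsilon+o(1)$. We obtain

$$
r^\ell(t)=\int_0^t\frac{ds}\tau\,e^{-(t-s)/\tau}\,M_\ell\big(X_\ell(r^{\ell-1}(s))\big)+O(\varepsilon)+o(1). \tag{9}
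$$

Finally, let $m_\sigma^\ell(t)$ be the overlap of the spins $\sigma^\ell(t)$ with pattern 1. It relaxes at rate one towards the overlap of $\tanh\beta h$, up to a martingale with variance rate at most $4/N$. Therefore

$$
m_\sigma^\ell(t)=\int_0^tds\;e^{-(t-s)}\,\big[M_\ell\big(X_\ell(r^{\ell-1}(s))\big)\big]_1+O(\varepsilon)+o(1). \tag{10}
$$

Since information flows only forwards, $r^{\ell-1}(s)$ is independent of $\Xi_\ell$. It remains to compute $M(X(r))$ for a deterministic bounded $r$.

### 2.3 The Response of a Single Layer

Given $(m,v)$, we introduce unknowns $(m',q,\chi)$. They define an effective transfer function $f$, with derivative $f'$, and the mean and variance of a field:

$$
T\,{\rm artanh}f(h)-\Lambda f(h)=h,\qquad \Lambda=\frac{\alpha J_0^2\chi}A,\qquad A=1-J_0\chi, \tag{11}
$$

$$
a=Jm+J_0m',\qquad b^2=\frac{J^2v^2+\alpha J_0^2q}{A^2}. \tag{12}
$$

With $z$ a standard Gaussian variable, the unknowns are to satisfy

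$$
m'={\rm E}f(a+bz),\qquad q={\rm E}f(a+bz)^2,\qquad \chi={\rm E}f'(a+bz). \tag{13}
$$

We will show that the outgoing overlap is $m'$ and that the outgoing crosstalk is $v'$, where

$$
v'^2=g^2v^2+\frac{\alpha q}{A^2},\qquad g=\frac{J\chi}A . \tag{14}
$$

**Existence and stability.** We admit solutions with $0\le\chi\le\chi_*$, where

$$\chi_*=\frac1{T-\alpha|J_0|}\quad(J_0\le0),\qquad\qquad\chi_*=\frac1{J_0(1+\sqrt\alpha)}\quad(J_0>0).$$

In this range $\Lambda\le\alpha|J_0|$ and $\Lambda\le J_0\sqrt\alpha$, respectively. By (4), $0<f'\le1/(T-\Lambda)\le\chi_*$. Brouwer's theorem on $[-1,1]\times[0,1]\times[0,\chi_*]$ therefore gives a solution.

Every solution satisfies the de Almeida–Thouless-type inequality

$$
\frac{\alpha J_0^2}{A^2}\,{\rm E}f'(a+bz)^2<1. \tag{15}
$$

For $J_0<0$ we have $f'<A/(\alpha|J_0|)$, so the left side is below $|J_0|\chi/A<1$. For $J_0>0$, use $f'<\chi_*$ and $A\ge\sqrt\alpha/(1+\sqrt\alpha)$.

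**Gaussian background patterns.** By changing signs site by site, we may take pattern 1 to be $(1,\dots,1)$. First let the other columns form a standard Gaussian matrix $G$. The case $b=0$ is immediate, since then either $X=0$, or $J_0=v=0$ and $X_i=f(a)$.

For $b>0$ we follow the iterative method of [15, 16]. Start from $x^{-1}=0$ and a deterministic $w^0$ of length $b$, and set

$$
h^j=Gw^j-\frac{\alpha J_0}Ax^{j-1},\quad x^j=f(a+h^j),\quad u^j=\frac{G^\top x^j}N-\chi w^j,\quad w^{j+1}=\frac{Jr_\perp+J_0u^j}A. \tag{16}
$$

We use the state evolution theorem for such iterations with Lipschitz functions ([17], Theorem 1 and Corollary 2). It says that, for a fixed number of steps and $N\to\infty$, pseudo-Lipschitz functions of the iterates concentrate on their Gaussian averages. In these averages $(h^j)$ and $(\sqrt Nu^j)$ are independent centred Gaussian families with i.i.d. components. Their covariances are $\lim w^j\cdot w^{j'}$ and $\lim\langle x^j,x^{j'}\rangle$, respectively.

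By (12) and (13), the variances equal $b^2$ and $q$ at every step. The covariance $c_j$ of $h^j$ and $h^{j+1}$ obeys

$$c_{j+1}=A^{-2}\big[J^2v^2+\alpha J_0^2\,{\rm E}f(a+h^j)f(a+h^{j+1})\big].$$

This map fixes $b^2$. By Gaussian integration by parts and the Cauchy–Schwarz inequality, the modulus of its slope is at most the left side of (15). Thus $c_j\to b^2$, and successive iterates coalesce.

Up to errors that vanish as $N\to\infty$ and then $j\to\infty$, (16) now gives

$$
M(x^j)=\Big(m',\;gr_\perp+\frac{u^j}A\Big),\qquad w^j=Jr_\perp+J_0M_\perp(x^j),\qquad T\,{\rm artanh}\,x^j=a+Gw^j-\alpha J_0x^j .
$$

So the right side of (6) vanishes at $x^j$ in this limit. For $M=M(X(r))$ and any deterministic unit vector $\hat e$, we conclude that

$$
\hat e\cdot M=\hat e\cdot(m',gr_\perp)+o(1),\qquad |M|^2=m'^2+v'^2+o(1). \tag{17}
$$

Since $X$ is unique and Lipschitz, $m'$, $v'$ and $gv$ do not depend on which solution was chosen, and they are Lipschitz in $(m,v)$. For the same reason (17) is uniform over bounded $r$.

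**Binary patterns.** We replace the entries one at a time, by Lindeberg's method [18]. For small $|\lambda|$ define

$$F(r,\lambda)=\min_x\big[\mathcal F(x;r)-\tfrac12\lambda|M(x)|^2\big].$$

Write $X$ for the minimiser, and put $\hat J=J_0+\lambda$ and $w=\hat JM(X)+Jr$, so that $U'(X)=\Xi w$.

Let $\partial$ be the derivative with respect to one entry $\Xi_{i\mu}$ with $\mu\ge2$, and put $\kappa_\mu=|w_\mu|+N^{-1/2}$. With $e_i$ and $e_\mu$ denoting coordinate vectors,

$$\big[{\rm diag}\,U''(X)-\hat J\,\Xi\Xi^\top/N\big]\partial X=w_\mu e_i+\hat JX_i\,\Xi e_\mu/N .$$

For regular matrices this gives $|\partial X|\le K\kappa_\mu$, and then $|U''(X)\partial X|\le K\kappa_\mu$.

By stationarity, $\partial^3F$ equals the third derivative of the objective along the straight line with tangent $(\partial X,1)$. Since $|U'''|\le K(U'')^2$, the potential contributes at most $K\kappa_\mu^3/N$. Along this line $NM$ has first derivative $\Xi^\top\partial X+X_ie_\mu$ and second derivative $2(\partial X_i)e_\mu$. The quadratic term therefore contributes at most $KN^{-2}(\sqrt N\kappa_\mu+1)\kappa_\mu$, and the linear term contributes nothing. Also $\partial F=-X_iw_\mu/N$. Hence

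$$
|\partial F|\le K\kappa_\mu/N,\qquad|\partial^3F|\le K\kappa_\mu^3/N. \tag{18}
$$

Let $X^{(\mu)}$ be the minimiser when column $\mu$ is set to zero and $U$ is kept fixed. Applying the convexity bound (6) at this point gives

$$
|M_\mu(X)|\le K\big(|r_\mu|+|M_\mu(X^{(\mu)})|\big). \tag{19}
$$

The vector $X^{(\mu)}$ is bounded and independent of column $\mu$. So every moment of $\sqrt N M_\mu(X^{(\mu)})$ is bounded, also while one entry is moved to zero.

Sign variables and Gaussian variables have the same first two moments. Taylor expansion in each entry, together with (18) and (19), thus bounds the total change in ${\rm E}F$ by

$$K\sum_{\mu\ge2}\big(|r_\mu|^3+N^{-3/2}\big)=K\zeta^3+o(1).$$

The Efron–Stein inequality and (18) give ${\rm Var}F\le K/N$. Irregular matrices are negligible in both steps, because $F$ is polynomially bounded.

The derivatives of $F$ in $r$ and $\lambda$ are $-JM$ and $-\frac12|M|^2$, and both are $K$-Lipschitz. Compare difference quotients of step $\Delta$ for the two ensembles. Their directional derivatives differ by at most

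$$K\Delta+\frac{K(\zeta+\Delta)^3+o(1)}\Delta .$$

Take $\Delta=\zeta^{3/2}+\delta_N$, with $\delta_N\to0$ slowly enough. Then (17) holds for binary patterns with an additional error $K\zeta^{3/2}$. (If $\zeta$ is not small, this bound is trivial.)

We also need to control $|M_\perp-gr_\perp|_3$. Fix $\iota>0$. Only boundedly many coordinates have $|r_\mu|>\iota$, and on these a finite net of directions $\hat e$ gives the bound $K\zeta^{3/2}+o(1)$. On the other coordinates (19) gives $K\iota^{1/3}+o(1)$. Letting $\iota\to0$, we have, uniformly over bounded $r$,

$$
|M_1-m'|+\big||M|^2-m'^2-v'^2\big|+|M_\perp-gr_\perp|_3\le K\zeta^{3/2}+o(1). \tag{20}
$$

### 2.4 The Layer-to-Layer Recursion

The cue has $v=\sqrt\alpha+o(1)$ and $\zeta=o(1)$. Define $\hat r^0=r^0$ and $\hat r^\ell=M_\ell(X_\ell(\hat r^{\ell-1}))$. By (20), these vectors keep $\zeta=o(1)$ and follow the map $(m,v)\to(m',v')$. By (9) and the Lipschitz property of $X$, we have $|r^\ell(t)-\hat r^\ell|\le K^\ell\varepsilon+o(1)$. Together with (10), this proves the following.

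> **Result 1.** Assume (4), and let $(m_\ell,v_\ell)$ be the iterates of (11)–(14) starting from $(m_0,\sqrt\alpha)$. Then, for every $\ell$,
> $$|m^\ell_\sigma(t)-m_\ell|+|r^\ell_1(t)-m_\ell|+\big||r^\ell_\perp(t)|-v_\ell\big|+|r^\ell_\perp(t)|_3\le K^\ell\varepsilon+o(1).$$

The recursion is thus exact for slow synapses. As a formal check outside the region (4), put $f={\rm sgn}$ and $q=1$. Eliminating $v$ between successive layers gives

$$
b_{\ell+1}^2(1-J_0\chi_{\ell+1})^2-\alpha J_0^2=J^2\Big[\chi_\ell^2b_\ell^2+\alpha\,\frac{1+J_0\chi_\ell}{1-J_0\chi_\ell}\Big].
$$

This is the zero-temperature recursion of [3], whose order parameter $r$ is our $b^2/\alpha$.

## 3 Saturation Transition in Infinitely Long Chains

We define the optimal storage capacity as the supremum of the loads $\alpha$ for which some parameters in (4) and some cue give $\liminf_\ell m_\ell>0$.

The transition is governed by the difference between the secant slope $k=m'/a$ and the tangent slope $\chi$. Let $m,b>0$. Then $a>0$, because $a(1-J_0k)=Jm$ and $0<k\le\chi_*$.

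The function $f$ is odd, bounded, and concave on $h>0$. So $\nu(dh)=-f''(h)\,dh$ is a positive measure on $h>0$, and $f'(h)=\nu[|h|,\infty)$. Put $S(u)={\rm E}f'(u+bz)$, so that $\chi=S(a)$ and $k=a^{-1}\int_0^aS$. With $\phi$ the standard Gaussian density,

$$
-S'(u)=\frac1b\int\nu(dh)\Big[\phi\Big(\frac{h-u}b\Big)-\phi\Big(\frac{h+u}b\Big)\Big],\qquad 
k-\chi=-\frac1a\int_0^au\,S'(u)\,du. \tag{21}
$$

In particular $S$ decreases on $u\ge0$, and $\chi\le k\le S(0)$.

### 3.1 Loss of Recall Above α = 1

Put $s=a/b$ and $\psi=\chi/k\le1$. Since

$$\chi=e^{-s^2/2}\,{\rm E}[f'(bz)\cosh sz]\ge e^{-s^2/2}S(0),$$

we have $\psi^2\ge e^{-s^2}$. Oddness of $f$ gives $m'={\rm E}[f(a+bz)\tanh(s^2+sz)]$. By Jensen's inequality,

$${\rm E}\cosh^{-2}(s^2+sz)=e^{-s^2/2}\,{\rm E}\,[1/\cosh sz]\ge e^{-s^2}.$$

The Cauchy–Schwarz inequality therefore yields

$$
\frac{m'^2}q\le1-e^{-s^2}\le s^2\,\frac{1+e^{-s^2}}2\le s^2\,\frac{1+\psi^2}2\le\frac{s^2}{1+(1-\psi)^2}. \tag{22}
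$$

Equation (12) can be rewritten as

$$
s=\frac{Jm+J_0(1-\psi)m'}{\sqrt{J^2v^2+\alpha J_0^2q}}. \tag{23}
$$

Let $\alpha\ge1$. We treat the two signs of $J_0$ separately.

For $J_0\ge0$, (23) and Cauchy–Schwarz give $s^2\le m^2/v^2+(1-\psi)^2m'^2/q$. Combined with (22), this gives $m'^2/q\le m^2/v^2$. Also $v'^2\ge\alpha q$, since $A\le1$.

For $J_0\le0$, (22) and (23) give $m'^2\le qJ^2m^2/(bA)^2$. By Cauchy–Schwarz,

$$(bA)^2(v'A)^2=(J^2v^2+\alpha J_0^2q)(\alpha q+\chi^2J^2v^2)\ge\alpha qJ^2v^2A^2 .$$

In both cases $m'^2/v'^2\le\alpha^{-1}m^2/v^2$. Moreover $v_\ell\le1+\sqrt\alpha$, by the bound on the norm of $\Xi$. We have shown:

> **Result 2.** For $\alpha>1$ and all parameters in (4),
> $$m_\ell\le(1+\sqrt\alpha)\,\alpha^{-(\ell+1)/2}\,m_0\longrightarrow0 .$$

### 3.2 Recall Below α = 1

Fix $0<\alpha<1$, and choose

$$
J_0=-1,\qquad J=1+\eta,\qquad T=\alpha+\theta,\qquad 0<\eta\le1,\quad\theta>0. \tag{24}
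$$

These parameters satisfy (4). In the parametrisation of [3], the ratio $J_0/J$ corresponds to $\omega=-1-2/\eta$.

Write $R=m^2+v^2$ for the total power and $n=v^2/m^2$ for the noise-to-signal ratio. From now on $c,C>0$ depend only on $\alpha$, and $\asymp$ means equality up to such factors. We first study a single step, assuming $m>0$ and $\theta\le R\le2$.

With the choice (24), $A=1+\chi$, and $f$ is the inverse function of $x\mapsto V(x)+\Gamma x$, where

$$V(x)=T\,{\rm artanh}\,x-\alpha x,\qquad V'(x)=\theta+\frac{Tx^2}{1-x^2},\qquad\Gamma=\frac\alpha A .$$

The signal and the inherited crosstalk are transmitted with different gains:

$$
\frac{m'}m=\frac{Jk}{1+k}\;\ge\;g=\frac{J\chi}{1+\chi}. \tag{25}
$$

**Orders of magnitude.** We have $a,b\le3$. From (11), $f'\ge(1-f^2)/T$ and $|{\rm artanh}f(h)|\le1+|h|/\alpha$. Hence $\chi\ge c$. Since $\chi\le k\le1/\Gamma$, it follows that

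$$\chi\asymp k\asymp A\asymp1/\Gamma .$$

Bessel's inequality gives $m'^2+\chi^2b^2\le q$, so $R'\le(1+\alpha)q\le2$. On the other hand $R'\ge g^2R\ge cR$. Thus $q\ge cR\ge c\theta$.

The next step is where $\alpha<1$ is essential. We have $\Gamma\chi<\alpha$, and splitting the average at $|f|=\frac12$ gives

$$1-\alpha<1-\Gamma\chi={\rm E}\,\frac{V'(f)}{V'(f)+\Gamma}\le\frac{\theta+\frac43Tq}\Gamma+4q\le\frac{Cq}\Gamma .$$

Hence $\Gamma\le Cq$.

Now multiply $V(f)+\Gamma f=a+bz$ by $f$, take the average and insert (12). This gives

$$
{\rm E}[fV(f)]+\frac{\alpha q}{A^2}=\frac{J^2m^2k}{(1+k)^2}+\frac{J^2v^2\chi}{A^2}. \tag{26}
$$

The right side is at most $J^2R/A$, while ${\rm E}[fV(f)]\ge\frac13T\,{\rm E}f^4\ge cq^2$. So $q^2\le CR\Gamma\le CRq$. Altogether,

$$
q\asymp\Gamma\asymp1/\chi\asymp1/k\asymp R,\qquad a\asymp mR,\qquad b\asymp R^{3/2}. \tag{27}
$$

**Total power.** By (27), $g\ge J/(1+CR)$. By (14), identity (26) is equivalent to

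$$J(mm'+gv^2)=R'+{\rm E}[fV(f)].$$

The left side is at most $J\sqrt{RR'}$, and the right side is at least $R'(1+cR)$. Therefore

$$
m'\ge\frac{Jm}{1+CR},\qquad\frac{J^2R}{1+CR}\le R'\le\frac{J^2R}{1+cR}. \tag{28}
$$

**The advantage of the signal.** Let $x_1=\sqrt R/4$ and $x_2=\sqrt R/2$, and put $h_j=V(x_j)+\Gamma x_j$. By (27), $h_1\asymp h_2\asymp b$, and

$$\nu[h_1,h_2]=\frac{V'(x_2)-V'(x_1)}{(V'(x_1)+\Gamma)(V'(x_2)+\Gamma)}\ge\frac cR .$$

For $h\in[h_1,h_2]$ and $0\le u\le a\le Cb$, the bracket in (21) equals

$$\phi\Big(\frac{h+u}b\Big)\big(e^{2hu/b^2}-1\big)\ge\frac{cu}b .$$

Hence $k-\chi\ge ca^2/(Rb^2)\ge cm^2/R^2$. With (25) and (27) this gives

$$
\frac{gm}{m'}=1-\frac{k-\chi}{kA}\le1-cm^2. \tag{29}
$$

The newly generated crosstalk in (14) is only $\alpha q/A^2\le CR^3$. Consequently

$$
n'\le(1-cm^2)\,n+CR^2(1+n). \tag{30}
$$

This inequality contains the mechanism. Inhibition forces each layer to copy the overlaps of its predecessor almost exactly. Old crosstalk is then removed at first order in $R$, while new crosstalk enters only at second order.

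**Iteration.** The bounds (28) are linear in $1/R$:

$$J^{-2}\Big(\frac1R+c\Big)\le\frac1{R'}\le J^{-2}\Big(\frac1R+C\Big).$$

Since $R_0=m_0^2+\alpha\asymp1$, summing the geometric series gives

$$
R_\ell\asymp\eta+\frac1{\ell+1}. \tag{31}
$$

The constants do not depend on $\theta$. If $\theta\le c\eta$ with $c$ small enough, the assumption $\theta\le R_\ell$ is therefore maintained by induction.

Up to layer $\ell_1=\lceil1/\eta\rceil$ we have $\sum_\ell R_\ell^2\le C$. So (30) gives

$$1+n_{\ell_1}\le C(1+n_0)\le C/m_0^2 .$$

Beyond $\ell_1$ we have $R_\ell\asymp\eta$. Using $m^2=R/(1+n)$, (30) becomes

$$n'-n\le-c_1\eta\min(n,1)+C_1\eta^2(1+n).$$

For small $\eta$, the right side is at most $-\frac12c_1\eta\min(n,1)$ throughout the interval

$$\frac{4C_1\eta}{c_1}\le n\le\frac{c_1}{4C_1\eta}.$$

Below this interval, one step raises $n$ by at most $2C_1\eta^2$. If $m_0^2\ge C\eta$ with $C$ large enough, $n_{\ell_1}$ lies below the upper end of the interval. Then $n_\ell$ falls to order $\eta$ and stays there. This proves:

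> **Result 3.** Let $\alpha<1$, and take (24) with $\eta\le c$ and $\theta\le c\eta$. There is $\ell_*=\ell_*(\alpha,\eta)$ such that, for every cue with $m_0\ge C\sqrt\eta$ and all $\ell\ge\ell_*$,
> $$c\sqrt\eta\le m_\ell\le C\sqrt\eta,\qquad v_\ell^2\le C\eta\,m_\ell^2 .$$
> Together with Result 2, this shows that the optimal storage capacity in the region (4) is exactly 1.

### 3.3 Finite Synaptic Time Constants

The error $K^\ell\varepsilon$ in Result 1 grows along the chain, so thermal fluctuations might still destroy recall at fixed $\tau_0$ and $\tau$. We exclude this by finding an invariant set of overlap vectors. The set must be convex, because (9) is a time average. We take

$$
\mathcal K=\big\{r:\ m\ge\sqrt{c_2\eta},\quad|r|^2\le C_2\eta,\quad v\le\sqrt{C_3\eta}\;m,\quad\zeta\le\zeta_0m\big\}.
$$

With $c$ and $C$ as in (28)–(30), choose the constants so that

$$2Cc_2<1,\qquad cC_2>3,\qquad cc_2C_3>2CC_2^2 .$$

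Choose them also so that the states in Result 3 satisfy the first three conditions with room to spare. Let $\theta\le c_2\eta$. Let $\eta$ be so small that $n\le1$ on $\mathcal K$, and that $m/(1+2Cm^2)$ increases over the allowed range of $m$.

For $r\in\mathcal K$, (28) and (30) then give

$$
m'\ge\frac{(1+\eta)\sqrt{c_2\eta}}{1+2Cc_2\eta}>\sqrt{c_2\eta},\qquad 
R'\le\frac{(1+3\eta)C_2\eta}{1+cC_2\eta}<C_2\eta,
$$

$$
n'\le(1-cc_2\eta)C_3\eta+2CC_2^2\eta^2<C_3\eta .
$$

The fourth condition prevents a second pattern from condensing. For the actual response $M=M(X(r))$, (20) and (29) give

$$|M_\perp|_3\le(1-cc_2\eta)\,\zeta_0m'+K\zeta_0^{3/2}+o(1).$$

The first three margins do not depend on $\zeta_0$, and the fourth is linear in $\zeta_0$. The errors in (20) are of order $\zeta_0^{3/2}$. We can therefore fix $\zeta_0>0$ and $d_0>0$ with the following property: uniformly over $r\in\mathcal K$, with probability tending to one, the ball of radius $d_0$ about $M(X(r))$ lies in $\mathcal K$. The centres of all such balls form a convex set $\mathcal K'$.

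Suppose that $r^{\ell-1}(t)\in\mathcal K$ with probability tending to one. Since $r^{\ell-1}(s)$ is independent of $\Xi_\ell$, Fubini's theorem shows that the response in (9) lies in $\mathcal K'$ except at times of total weight $o(1)$. By convexity, $r^\ell(t)$ is within $K\varepsilon+o(1)$ of $\mathcal K'$. It therefore lies in $\mathcal K$ once $K\varepsilon<d_0$, a condition that does not involve $\ell$. The same argument applied to (10) gives $m^\ell_\sigma(t)\ge\sqrt{c_2\eta}$. Result 1 starts this induction at the fixed layer $\ell_*$, provided $\varepsilon$ is small enough.

The pattern is read out from the signs of the feed-forward fields $J\,\Xi_{\ell+1}r^\ell$. Given $r^\ell$, these fields are independent across sites. By Hoeffding's inequality, each has the wrong sign with probability at most $e^{-m^2/2v^2}$. We arrive at our main statement.

> **Result 4.** Let $\alpha<1$, and take (24) with $\eta\le c$ and $\theta\le c\eta$. There is $\varepsilon_0=\varepsilon_0(\alpha,\eta,\theta)>0$ such that the following holds for all $\tau_0,\tau$ with $\varepsilon\le\varepsilon_0$, every cue with $m_0\ge C\sqrt\eta$, and every layer $\ell>\ell_*$. With probability tending to one as $N,t\to\infty$:
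>
> - the spins have overlap $m^\ell_\sigma(t)\ge c\sqrt\eta$ with the cued pattern;
> - the signs of the fields $\mathbf W^{\ell+1}\bar y^\ell(t)$ reproduce that pattern, except on a fraction of at most $e^{-c/\eta}$ of the sites.

## 4 Discussion

With slow synapses, the chain of [3] can be solved at finite temperature although it lacks detailed balance. Throughout the region (4) each layer has a unique response to its input, and the stability condition (15) holds. The best operating regime differs from the one found at $T=0$. It has inhibitory recurrence that almost cancels the feed-forward drive, and a noise level just above $\alpha|J_0|$. There the capacity rises from $0.317$ to its upper limit of $1$. Reducing the imbalance $\eta$ enlarges the basin of attraction and lowers the read-out error at the same time.

The vectors $X_\ell$ are also the fixed points of a chain of deterministic graded-response neurons with the interactions (1). Results 2 and 3 therefore apply to that chain without any synaptic traces.

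The gain has a price. The spins are only weakly polarised, with an overlap of order $\sqrt\eta$, so the nearly perfect pattern appears only after thresholding the fields. The number of layers and the time constants that our proof requires grow as $\eta\to0$, and we have not optimised the constants.

Two cases remain open: instantaneous synapses at $T>0$, and temperatures below (4), where a layer may have many metastable states. Result 2 concerns the slow-synapse recursion and makes no claim about either case.
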